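\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:criterion}}
\newtheorem*{MainB}{Theorem~\ref{thm:fans}}
\newtheorem*{MainC}{Theorem~\ref{thm:symmetry}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ap}{{\parallel}}

\title[Complete fans from signed lists]{Complete fans from signed lists, with applications to multitriangulations and flagged tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize every spherical subword complex of a finite Coxeter group of rank three, or of type $A_4$, as a complete simplicial fan. In particular, the multiassociahedron of $k$-triangulations of a $(2k+5)$-gon is a fan for every $k$, which was the first open case. The fans come from a greedy rule on signed lists, and we give a criterion, valid in every finite type, for such a rule to produce fans. We also show that symmetry has to be broken: for fixed $n-2k\ge 5$ and large $k$, no fan realization for the $n$-gon is invariant under rotation. Thus promotion on flagged staircase tableaux with at least four rows and a large flag is not induced by a linear symmetry of a fan.
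\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper continues the search \cite{BCL,Man,Lab,CRS} for geometric models of a family of spheres on which promotion acts. In \cite{BSV}, J.~Bernstein, J.~Striker, and C.~Vorland converted promotion on flagged tableaux of staircase shape into rowmotion on bounded plane partitions. This action has small order for a geometric reason: L.~Serrano and C.~Stump \cite{SS} identified it with rotation of the $k$-triangulations of an $n$-gon. These are the facets of a sphere, the \emph{multiassociahedron} $\Delta_{n,k}$, which is a subword complex of type $A_{n-2k-1}$ \cite{PP,Stu}. J.~Jonsson \cite{Jon} for multiassociahedra, and A.~Knutson and E.~Miller \cite{KM} for all spherical subword complexes, raised the question of realizing these spheres convexly. The most basic form of the question asks for a complete fan.

In \cite{BCL}, N.~Bergeron, C.~Ceballos, and J.-P.~Labb\'e constructed fans for all spherical subword complexes of type $A_3$, hence for $\Delta_{2k+4,k}$. They also found fans for $\Delta_{2k+5,k}$ with $k=2,3$. T.~Manneville \cite{Man} treated $k=2$ and $n\le 13$. In \cite{CRS}, L.~Crespo Ruiz and F.~Santos used rigidity theory to reach $\Delta_{13,4}$, and showed that their method fails when $k\ge3$ and $n\ge 2k+6$. Recent work of L.~Bossinger, M.~Gorsky, and J.~Simental \cite{BGS} and of Z.~Li \cite{Li} gives polytopes for the special class of double root free words. To our knowledge, the only irreducible groups for which \emph{all} spherical subword complexes were known to be fans are those of rank at most two and $A_3$.

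Here we settle the remaining groups of rank three, $B_3$ and $H_3$, and the next case in type $A$, namely $A_4$. Instead of placing vectors along a curve, we choose them so that every determinant is decided by a greedy rule. We then prove that, from $A_4$ on, fans for large multiassociahedra cannot have the symmetry of the polygon.

Section~\ref{sec:example} gives an example, Sections~\ref{sec:subword} and~\ref{sec:lists} give definitions, and Section~\ref{sec:summary} states our results. Section~\ref{sec:fans} constructs the fans, and Section~\ref{sec:symmetry} proves the obstruction to symmetry. Section~\ref{sec:applications} applies both to multitriangulations and flagged tableaux.

\subsection{An example}\label{sec:example}
Reduced words for the longest element of $A_4$ have ten letters from $\{1,2,3,4\}$. Take a basis $a,d,e_1,\dots,e_8$ of $\R^{10}$ and give each letter a list of signed basis vectors:
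\begin{equation}\label{eq:A4}
\begin{array}{ll}
1: & -e_1,\ a,\ -e_5,\ -e_6,\ -e_8,\ e_7\\
2: & e_1,\ e_3,\ e_4,\ e_5,\ e_6,\ e_7,\ e_8\\
3: & e_2,\ -e_3,\ -e_4,\ e_5,\ -e_6,\ -e_7,\ e_8\\
4: & -e_2,\ d,\ -e_5,\ e_6,\ -e_8,\ -e_7.
\end{array}
\end{equation}
Read a word from left to right, and let each letter take the first entry of its list whose basis vector is still unused. For instance,
\[
\begin{array}{lcl}
213243\,121\,4 &\longmapsto& e_1,\ a,\ e_2,\ e_3,\ d,\ -e_4,\ -e_5,\ e_6,\ -e_8,\ -e_7,\\
213243\,212\,4 &\longmapsto& e_1,\ a,\ e_2,\ e_3,\ d,\ -e_4,\ e_5,\ -e_6,\ e_7,\ -e_8.
\end{array}
\]
These words differ by a braid move, and the two sequences have the same determinant. We will show that every move $sts\leftrightarrow tst$ preserves the determinant and every commutation reverses it. Together with one further check, this gives fans for all spherical subword complexes of type $A_4$ at once.

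\subsection{Subword complexes and fans}\label{sec:subword}
Throughout, $(W,S)$ is a finite Coxeter system with longest element $w_0$ of length $N$, and $m(s,t)$ is the order of $st$. A \textbf{braid move} exchanges the two alternating words of length $m(s,t)$ in $s$ and $t$. Commutations count as braid moves.

\begin{definition}
A word $Q=q_1\cdots q_L$ in $S$ is \textbf{full} if some subword is a reduced word for $w_0$. The \textbf{subword complex} $\Delta(Q)$ of a full word has as its facets the complements of the sets of positions that spell a reduced word for $w_0$.
\end{definition}

The complex $\Delta(Q)$ is a sphere \cite{KM}, and every spherical subword complex of $W$ is isomorphic to one of this form \cite[Theorem 3.7]{CLS}. Braid moves preserve fullness, as does deleting one of two equal adjacent letters.

\begin{definition}
A \textbf{fan realization} of $\Delta(Q)$ is a choice of vectors $u_1,\dots,u_L\in\R^{L-N}$ such that the faces of $\Delta(Q)$ index the cones of a complete simplicial fan, each face generating its cone freely.
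\end{definition}

\subsection{List systems}\label{sec:lists}
\begin{definition}
A \textbf{list system} consists of a basis of $\R^N$, whose elements we call \textbf{cells}, and, for each $s\in S$, a list of all the cells, each with a sign. When a word is read from left to right, each letter \textbf{takes} the first signed cell of its list that is still \textbf{free}, that is, not yet taken. The set of cells taken so far is the \textbf{state}. For a word $R$ of length $N$, let $\chi(R)=\pm1$ be the determinant of the signed cells, in the order they are taken.
\end{definition}

We display only the beginning of each list, as in \eqref{eq:A4}. The missing cells are appended in any order and with any signs.

\begin{definition}
A list system is \textbf{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(S)] A braid move in $s,t$ on a reduced word for $w_0$ multiplies $\chi$ by $(-1)^{m(s,t)-1}$.
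\item[(W)] Let $pzp'$ be a reduced word for $w_0$, where $z$ is an alternating word in $s,t$ of length $i$ with $2\le i<m(s,t)$. Let $z^-$ be $z$ without its last letter. Then $\chi(p\,x\,z^-p')=(-1)^{i-1}\chi(pzp')$ for at least one $x\in\{s,t\}$.
\end{enumerate}
\end{definition}

Condition (S) says that $\chi$ is the \emph{sign function} of \cite{BCL} on reduced words. Condition (W) will keep the cones from winding more than once around the origin.

\subsection{Summary of main results}\label{sec:summary}
Our first main theorem reduces infinitely many realization problems to one finite check.

\begin{MainA}
If $W$ has an admissible list system, then $\Delta(Q)$ has a fan realization for every full word $Q$.
\end{MainA}

Our second main theorem follows by finding admissible systems in types $B_3$, $H_3$, and $A_4$.

\begin{MainB}
Suppose every irreducible component of $W$ has rank at most three or type $A_4$. Then every spherical subword complex of $W$ has a fan realization.
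\end{MainB}

The fans are explicit and rational, but their coordinates are very irregular. Our third main theorem shows that some irregularity is forced. A fan realization of $\Delta_{n,k}$ is \textbf{rotation-invariant} if a linear map sends the vector of each diagonal to the vector of the rotated diagonal.

\begin{MainC}
Fix $r\ge4$. For all sufficiently large $k$, the complex $\Delta_{2k+r+1,k}$ has no rotation-invariant fan realization.
\end{MainC}

We do not settle the existence of fans in general. Types $A_5$, $B_4$, and $D_4$ remain open, and we make no claim that our fans are normal fans of polytopes.

\section{List systems and complete fans}\label{sec:fans}

In this section, we prove the first two main theorems. Working with Gale duals and the sign function is the approach of \cite{BCL}, developed further in \cite{Lab}. Lexicographic choices of vectors are a standard device in the theory of oriented matroids. The effect of braid moves on subword complexes was studied by Gorsky \cite{Gor}, and the role of winding is emphasized in \cite{CRS}.

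\subsection{Preliminary definitions}
Fix a list system, and write $\Lambda_s(0),\dots,\Lambda_s(N-1)$ for the list of $s$.

\begin{lemma}\label{lem:vectors}
Given $Q=q_1\cdots q_L$, put
\[
v_j=\sum_{i=0}^{N-1}2^{-iN^{L-j}}\Lambda_{q_j}(i)\qquad(1\le j\le L).
\]
Then, for all $j_1<\dots<j_N$,
\begin{equation}\label{eq:signs}
\operatorname{sign}\det(v_{j_1},\dots,v_{j_N})=\chi(q_{j_1}\cdots q_{j_N}).
\end{equation}
\end{lemma}

\begin{proof}
Expand the determinant. A nonzero term chooses list positions $i_1,\dots,i_N$ carrying distinct cells, and it equals $\pm2^{-E}$ with $E=\sum_h i_hN^{L-j_h}$. The $i_h$ are base $N$ digits of $E$. So different terms have different exponents, and the least exponent belongs to the lexicographically first choice. Since every list contains every cell, this is the greedy choice. Its term outweighs the sum of all the others.
\end{proof}

Let $Q$ be full and let $v_1,\dots,v_L$ be any vectors satisfying \eqref{eq:signs}. Let $u_1,\dots,u_L\in\R^{L-N}$ be a \emph{Gale dual}: the linear relations among the $u_j$ are exactly $\sum_j\varphi(v_j)u_j=0$, for linear forms $\varphi$. For a set $J$ of $N$ positions, $(v_j)_{j\in J}$ is a basis, and hence so is $(u_x)_{x\notin J}$. For $y\in J$, let $\ell^J_y$ be the linear form that is $1$ on $v_y$ and $0$ on the other $v_j$ with $j\in J$. Then
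\begin{equation}\label{eq:relation}
u_y=-\sum_{x\notin J}\ell^J_y(v_x)\,u_x .
\end{equation}
Put $J'=(J\setminus\{y\})\cup\{x\}$, and suppose $y$ is the $h$th element of $J$ and $x$ is the $h'$th element of $J'$. Identifying sets of positions with the words they spell, Cramer's rule gives
\begin{equation}\label{eq:cramer}
\operatorname{sign}\ell^J_y(v_x)=(-1)^{h-h'}\chi(J)\chi(J').
\end{equation}
We use one result from \cite[Section 3.2]{BCL}: \emph{if $\chi$ satisfies \textup{(S)} and both $J$ and $J'$ spell reduced words for $w_0$, then $\chi(J')=(-1)^{h-h'}\chi(J)$.} In that case $\ell^J_y(v_x)>0$.

\subsection{First main theorem: a criterion for fans}

\begin{lemma}\label{lem:degree}
Assume \textup{(S)}, and let $Q$ be full.
\begin{enumerate}
\item The cones of adjacent facets lie on opposite sides of their common wall. The number $\deg(Q)$ of facet cones containing a generic point depends only on $Q$.
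\item If the word $Q\setminus y$ obtained by deleting position $y$ is full, then $\deg(Q\setminus y)\le\deg(Q)$. Equality holds if, for every $J\ni y$ spelling a reduced word for $w_0$, there is $x\notin J$ with $\ell^J_y(v_x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from \eqref{eq:relation} and $\ell^J_y(v_x)>0$. Every wall lies in exactly two facets, so the number of cones containing a point is unchanged when the point crosses a wall generically. We may therefore compute this number at $\sum_j\eta^ju_j$ for small $\eta>0$. In the basis $(u_x)_{x\notin J}$, this point has coordinates $\eta^x-\sum_{y\in J}\ell^J_y(v_x)\eta^y$. By \eqref{eq:cramer}, their signs depend only on $Q$. (If $L=N$, then $\deg(Q)=1$.)

(2) The link of $y$ is $\Delta(Q\setminus y)$, and the images of the other $u_j$ modulo $u_y$ form a Gale dual of $(v_j)_{j\ne y}$. So a generic point near $u_y$ lies in the cones of exactly $\deg(Q\setminus y)$ facets that contain $y$. It can lie in the cone of another facet, with complement $J\ni y$, only if that cone contains $u_y$. By \eqref{eq:relation}, this requires $\ell^J_y(v_x)\le0$ for all $x\notin J$.
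\end{proof}

\begin{theorem}\label{thm:criterion}
If $W$ has an admissible list system, then $\Delta(Q)$ has a fan realization for every full word $Q$.
\end{theorem}

\begin{proof}
Use a Gale dual of the vectors in Lemma~\ref{lem:vectors}. A collection of full-dimensional simplicial cones is a complete fan if every wall lies in exactly two cones, one on each side, and some generic point is covered exactly once \cite[Corollary 4.5.20]{DRS}. By Lemma~\ref{lem:degree}, it remains to prove $\deg(Q)=1$.

By Tits' word property \cite[Theorem 3.3.1]{BB}, $Q$ can be turned into a reduced word by braid moves and deletions of one of two equal adjacent letters. We show that both operations preserve the degree.

Suppose $x,y$ are adjacent positions with the same letter. A reduced subword $J$ containing $y$ omits $x$, and $\ell^J_y(v_x)>0$ by \eqref{eq:cramer}. So deleting $y$ preserves the degree.

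Next let $m=m(s,t)$, and suppose the consecutive positions $x_0,\dots,x_m$ carry an alternating word in $s,t$. We claim that deleting $y=x_m$ preserves the degree. Let $J\ni y$ spell a reduced word for $w_0$. Let $i\le m$ be largest such that $J$ contains $x_{m-i+1},\dots,x_m$, and let $z$ be the factor these positions spell.

If $i=m$, replacing $y$ by $x_0$ is a braid move, so $\ell^J_y(v_{x_0})>0$. If $i<m$, then $x_{m-i}\notin J$. Also $x_{m-i-1}\notin J$, as otherwise $J$ would have two equal adjacent letters. These two positions carry $s$ and $t$ in some order, and replacing $y$ by one of them turns $pzp'$ into $p\,s\,z^-p'$ or $p\,t\,z^-p'$. By \eqref{eq:cramer}, $\ell^J_y$ is positive at one of the two: this is immediate for $i=1$, and it is condition (W) for $i\ge2$. The claim follows from Lemma~\ref{lem:degree}.

Now let $Q$ and $Q'$ differ by a braid move. Extend the alternating factor of $Q$ by one letter on the right, giving $Q^+$. By the claim, $\deg(Q^+)=\deg(Q)$. Deleting the first letter of the extended factor gives $Q'$, so $\deg(Q')\le\deg(Q)$. By symmetry the degrees are equal.
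\end{proof}

\subsection{Second main theorem: rank three and type $A_4$}
We first give a quick way to check most instances of (S) and (W).

\begin{definition}
In a given state, two letters are \textbf{apart} ($\ap$) if they would take different cells. If they would take the same cell, they are \textbf{aligned} ($+$) or \textbf{opposed} ($-$), according to whether the signs agree. Their \textbf{profile} is obtained by recording this symbol, marking the one or two cells concerned as taken, and repeating. The symbols $\pm$ have length $1$, and $\ap$ has length $2$. A sequence of symbols is \textbf{balanced} if exactly one of them is not $-$.
\end{definition}

\begin{lemma}\label{lem:profile}
Consider the profile of $s,t$ in the state reached by a prefix $p$.
\begin{enumerate}
\item If it begins with a balanced sequence of length $m(s,t)$, then \textup{(S)} holds for a braid move in $s,t$ directly after $p$.
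\item If it begins with $-$, or with a balanced sequence of length $i$, then \textup{(W)} holds for a factor $z$ of length $i$ directly after $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Read the two alternating words side by side. At a symbol $\pm$ they take the same cell, with relative sign $\pm$. At a symbol $\ap$ they take the same two cells in opposite orders. So after a balanced sequence of length $i$ they reach the same state, with relative sign $(-1)^{i-1}$. This proves (1). It also proves the second case of (2), because the other alternating word of length $i$ has the form $xz^-$. If $s,t$ are opposed, then $p\,s\,z^-p'$ and $p\,t\,z^-p'$ have opposite signs, so one of them has the required sign.
\end{proof}

We call the prefix $p$ before a braid move in $s,t$ its \textbf{bottom}. Neither $s$ nor $t$ is a right descent of the bottom. In our three systems, a few moves are not covered by Lemma~\ref{lem:profile}. For these, the two words reach the same state one or two letters later. Table~\ref{tab} lists the cells taken in each such case, and its last column is the sign required by (S).

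\begin{table}[ht]
\small
\begin{tabular}{c|c|l|l|c}
row & type & first word and its cells & second word and its cells & relative sign\\ \hline
1 & $B_3$ & $12132:\ a,e_1,-e_4,-e_2,e_3$ & $21232:\ e_1,a,e_2,-e_3,e_4$ & $+$\\
2 & $B_3$ & $1213:\ a,e_2,-e_4,-e_3$ & $2123:\ e_2,a,e_3,e_4$ & $+$\\ \hline
3 & $H_3$ & $12132:\ a,e_3,-e_6,-e_4,e_5$ & $21232:\ e_3,a,e_4,-e_5,e_6$ & $+$\\
4 & $H_3$ & $1213:\ a,e_4,-e_6,-e_5$ & $2123:\ e_4,a,e_5,e_6$ & $+$\\
5 & $H_3$ & $1213:\ e_8,e_9,-e_{11},-e_{10}$ & $2123:\ e_8,-e_9,e_{10},e_{11}$ & $+$\\
6 & $H_3$ & $132:\ -e_9,-e_{10},e_{11}$ & $312:\ -e_9,-e_{11},e_{10}$ & $-$\\ \hline
7 & $A_4$ & $132:\ -e_6,-e_7,e_8$ & $312:\ -e_6,-e_8,e_7$ & $-$\\
8 & $A_4$ & $134:\ -e_6,-e_7,-e_8$ & $314:\ -e_6,-e_8,-e_7$ & $-$\\
9 & $A_4$ & $1213:\ a,e_3,-e_5,-e_4$ & $2123:\ e_3,a,e_4,e_5$ & $+$\\
10 & $A_4$ & $1213:\ a,e_6,-e_8,-e_7$ & $2123:\ e_6,a,e_7,e_8$ & $+$\\
11 & $A_4$ & $1214:\ -e_5,e_6,-e_8,-e_7$ & $2124:\ e_5,-e_6,e_7,-e_8$ & $+$
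\end{tabular}
\medskip
\caption{The braid moves that are not covered by Lemma~\ref{lem:profile}.}\label{tab}
\end{table}

In rank three we number the generators so that $m(1,2)=3$, $m(1,3)=2$, and $m(2,3)\in\{4,5\}$. If a reduced word continues after $121$ or $212$, its next letters are $3$ and then $2$. If it continues after $13$ or $31$, its next letter is $2$. The \textbf{pointer} of a state is the least $j$ for which $e_j$ is free.

In both systems below, a cell $e_j$ displayed in all three lists precedes every $e_i$ with $i>j$ in each list. So while such a cell is free, all later $e_i$ are free. Two $1$s in a reduced word are separated by a $2$, so the letter $1$ never gets far ahead of the pointer, and reduced words never reach the appended cells.

\begin{lemma}\label{lem:B3}
The following list system of type $B_3$ is admissible:
\[
\begin{array}{ll}
1: & a,\ -e_4,\ -e_5,\ e_6,\ -e_7,\ -e_8\\
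2: & e_1,\ e_2,\ \dots,\ e_8\\
3: & -e_1,\ -e_2,\ -e_3,\ e_4,\ -e_5,\ -e_6,\ -e_7,\ e_8.
\end{array}
\]
\end{lemma}

\begin{proof}
The first $1$ takes $a$, and it is among the first five letters.

\emph{Moves in $1,3$.} The letters are apart unless $a$ is taken and the pointer is at least $4$. On $e_4,\dots,e_8$ their symbols are $-,+,-,+,-$. Any two consecutive symbols are balanced.

\emph{Moves in $2,3$.} The bottoms are $\emptyset,1,21,321,2321,12321$. Each takes an initial segment of the $e_j$. The letters are aligned on exactly one of any four consecutive $e_j$, so the move is balanced.

\emph{Moves in $1,2$.} Up to commutation, the bottoms are $\emptyset,3,23,323,123,3123,23123,323123$. The first two are rows 1 and 2 of Table~\ref{tab}. The next three have a profile beginning $\ap,-$. The last three have $a$ taken and pointers $4,5,6$. They see three consecutive symbols of $-,-,+,-,-$, which are balanced.

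\emph{Condition \textup{(W)}.} The letters $1,2$ are aligned only on $e_6$, and then they are opposed on $e_7$. The letters $2,3$ are never apart. They are aligned only on $e_4$, after which they are opposed on $e_5$ and $e_6$, and on $e_8$, where no factor of length two can begin. Lemma~\ref{lem:profile} applies.
\end{proof}

\begin{lemma}\label{lem:H3}
The following list system of type $H_3$ is admissible:
\[
\begin{array}{ll}
1: & -e_1,\ a,\ -e_6,\ -e_7,\ e_8,\ -e_9,\ -e_{11},\ -e_{12},\ e_{13},\ -e_{14}\\
2: & e_1,\ e_2,\ \dots,\ e_{14}\\
3: & -e_2,\ -e_3,\ -e_4,\ -e_5,\ e_6,\ -e_7,\ -e_8,\ -e_9,\ -e_{10},\ e_{11},\ -e_{12},\ -e_{13},\ -e_{14}.
\end{array}
\]
\end{lemma}

\begin{proof}
The cell $a$ is taken by the first $1$ that is preceded by a $2$. The letters before it consist of at most one $1$ and a reduced word in $2,3$. So $a$ is taken within the first seven letters.

\emph{Moves in $1,3$.} The letters are apart unless both would take some $e_j$ with $j\ge6$. Their symbols are $-,+,-,+$ on $e_6,\dots,e_9$, and again on $e_{11},\dots,e_{14}$. So the move is balanced unless $j=9$, which is row 6.

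\emph{Moves in $2,3$.} For the empty bottom the profile begins $\ap,-,-,-$. Up to commutation, the other eleven bottoms are $12321$ and the nonempty final segments of $1232132321$. In these words, the only $1$s that take neither $e_1$ nor $a$ are the last letters of the four longest ones. They are read at pointers $6,7,8,9$ and take $e_6,e_7,e_8,e_9$, respectively. Hence every bottom takes an initial segment of the $e_j$. The move then uses five consecutive cells among $e_2,\dots,e_{14}$, and the letters are aligned on exactly one of them.

\emph{Moves in $1,2$.} The table lists the bottoms of length at most six. In each case, every reduced word of the element gives the same state.
\[
\begin{array}{l|l|l}
\text{bottom} & \text{state} & \text{outcome}\\ \hline
\emptyset;\ 3 & \emptyset;\ e_2 & -,\ap\\
23 & e_1,e_2 & \text{row 3}\\
123,\ 323 & e_1,e_2,e_3 & \text{row 4}\\
3123,\ 2323 & e_1,\dots,e_4 & \ap,-\\
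12323 & e_1,\dots,e_5 & \ap,-\\
23123 & a,e_1,\dots,e_4 & \ap,-\\
123123,\ 323123 & a,e_1,\dots,e_5 & -,-,+
\end{array}
\]

Now let the bottom have length at least seven, so that $a$ is taken. Its only right descent is $3$, so its last $1$ is followed by a $2$ and a $3$.

We claim that its pointer $j$ is at least $6$. Otherwise at most four letters take cells among $e_1,\dots,e_4$, and the remaining letters, at least three, are $1$s that take $a,e_6,e_7,\dots$. But there are at least five letters besides these $1$s: the letter that takes $e_1$, a $2$ between consecutive $1$s, and the final $2$ and $3$. This is a contradiction.

All cells beyond $e_j$ are free. The only possible exception is $j=10$ with $e_{11}$ taken by a $1$, but the $2$ after that $1$ would have taken $e_{10}$. For $j=6,7,11,12$, the profile begins $-,-,+$ or $-,+,-$. For $j=9$ it begins $-,\ap$, and for $j=10$ it begins $\ap,-$. The case $j=8$ is row 5. For $j\ge13$ there is no room for the move.

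\emph{Condition \textup{(W)}.} The letters $1,2$ are aligned only on $e_8$ and $e_{13}$, and they are opposed on the next cell. The letters $2,3$ are apart only in the states $\emptyset$ and $\{e_2\}$, where the profile begins $\ap,-,-$. They are aligned only on $e_6$ and $e_{11}$, where the profile begins $+,-,-,-$. Lemma~\ref{lem:profile} applies.
\end{proof}

\begin{lemma}\label{lem:A4}
The list system \eqref{eq:A4} of type $A_4$ is admissible.
\end{lemma}

\begin{proof}
The system is preserved by the symmetry that exchanges $1\leftrightarrow4$, $2\leftrightarrow3$, $a\leftrightarrow d$, $e_1\leftrightarrow e_2$ and negates $e_3,e_4,e_6,e_7$. (We append the missing cells symmetrically.) This symmetry multiplies $\chi$ by a constant, so we need only treat the pairs $\{1,3\}$, $\{1,4\}$, $\{2,3\}$, and $\{1,2\}$.

We write permutations in one-line notation, in brackets, with the letter $s$ exchanging positions $s$ and $s+1$. Call the letters $2$ and $3$ \emph{inner}. In a reduced word for $w_0$, the first $1$ preceded by a $2$ takes $a$, and we call every subsequent $1$ \emph{late}. The same applies to $4$, $3$, and $d$. In this proof, the pointer is the least $j\ge3$ with $e_j$ free. We need two observations.

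(i) \emph{The letters that take $a$ and $d$ exist, and each is followed by at least two inner letters.} The entry $1$ must travel to position $5$, so some $4$ is preceded by a $3$. The first such letter moves the entry $4$ or $5$ out of position $5$. That entry must still travel to position $2$ or $1$, which requires a $3$ and a $2$. The statement for $a$ is symmetric.

(ii) \emph{All cells beyond the pointer are free, with two exceptions. The pointer may be $4$ with only $e_5$ taken beyond it, in which case $2$ or $3$ is a right descent. The pointer may be $7$ with $e_8$ taken.} Only late letters can take cells beyond the pointer. Since $2121$ is not reduced, a late $1$ is preceded by inner letters $2,3,2$, so $e_1,e_2,e_3$ are already taken. If $e_4$ is still free, these are the only inner letters so far. The word then ends in $121$ up to commutations, so $2$ is a right descent, and no further late letter can occur before the next inner letter. Late $4$s are symmetric. When the pointer is at least $5$, the claim is clear from the lists.

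By (i) and (ii), reduced words never reach the appended cells.

\emph{Moves in $1,4$.} The letters are apart unless $a$ and $d$ are both taken. Then they use two consecutive cells of the sequence $e_5,e_6,e_8,e_7$, on which their symbols are $+,-,+,-$.

\emph{Moves in $1,3$.} If the letters are not apart, then $a$ is taken and both would take $e_5$ or both would take $e_6$. (They can also agree on the last free $e_j$, but then there is no room for the move.) In the first case the profile begins $-,+$. In the second case only three of the $e_j$ are free, so $d$ is taken by (i). Exactly one letter follows the move, and it is $2$ or $4$. These are rows 7 and 8.

\emph{Moves in $2,3$.} If $e_2$ is free, the bottom is $\emptyset$, $1$, or $21$, and the profile begins $\ap,-$. The case where $e_1$ is free is symmetric. Otherwise, by (ii), the move uses three consecutive cells among $e_3,\dots,e_8$, on which the symbols are $-,-,+,-,-,+$. Any three consecutive symbols are balanced.

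\emph{Moves in $1,2$.} The bottom is a permutation $[b_1b_2b_3b_4b_5]$ with $b_1<b_2<b_3$.

Suppose $b_1=3$. The reduced words of $[34512]$ are the commutations of $213243$. They take $a,d,e_1,\dots,e_4$, and the move is followed by $4$. This is row 11. For $[34521]$, the cells $a$ and $d$ are taken, so the pointer is $6$ by (ii). The profile is $-,\ap$.

Suppose $b_1\le2$. Then the bottom either contains no $1$, or contains a single $1$, which precedes every $2$. So $a$ is free. If $e_1$ is also free, the profile begins $-,\ap$. Otherwise the bottom contains a $2$ followed by a $3$, so $e_1$ and $e_2$ are taken. We distinguish three cases by the pointer.
\begin{itemize}
\item If the pointer is $4$ or $5$, the profile begins $\ap,-$. The letters are opposed on $e_5$ or on $e_6$.
\item If the pointer is $3$, the bottom is $23$ or $234$. The next inner letter after the move is $3$. Before it there can only be a $4$ that takes $d$ in both words, which does not affect the relative sign. This is row 9.
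\item If the pointer is at least $6$, the bottom has length at least five. Such a bottom has $b_5\le3$, so one of its letters takes $d$, and its length is at least six. Hence it is $[24531]$, the pointer is $6$, and the move is followed by $3$. This is row 10.
\end{itemize}

\emph{Condition \textup{(W)}.} Here $i=2$, so by Lemma~\ref{lem:profile} we need only consider aligned pairs. The letters $2,3$ are aligned on $e_5$, and then they are opposed on $e_6$. Apart from this, adjacent letters are aligned only on the last free $e_j$. By (i), no factor of length two begins there.
\end{proof}

\begin{theorem}\label{thm:fans}
Suppose every irreducible component of $W$ has rank at most three or type $A_4$. Then every spherical subword complex of $W$ has a fan realization.
\end{theorem}

\begin{proof}
If $W$ is reducible, $\Delta(Q)$ is the join of the complexes of its components, and a product of fans realizes the join. In rank at most two the complexes are polytopal \cite{CLS}, and type $A_3$ is treated in \cite{BCL}. The remaining types follow from Theorem~\ref{thm:criterion} and Lemmas~\ref{lem:B3}, \ref{lem:H3}, and~\ref{lem:A4}.
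\end{proof}

\section{Fans and rotation}\label{sec:symmetry}

In this section, we prove the third main theorem. We decompose the linear relations of an invariant fan into Fourier modes, determine how many modes there are of each frequency, and derive a contradiction.

\subsection{Preliminary definitions}
Let $n=2k+r+1$. The complex $\Delta_{n,k}$ consists of the sets of diagonals of an $n$-gon that contain no $k+1$ pairwise crossing diagonals, where only diagonals with at least $k$ vertices on each side are used.

For $1\le s\le r$ and $j\equiv s\pmod2$, let $(s,j)$ be the diagonal with endpoints $(j-s)/2$ and $k+(j+s)/2$ modulo $n$. Then $(s,j)=(r+1-s,j+n)$, and rotation adds $2$ to $j$. List the pairs with $0\le j<n$ by increasing $j$, and give $(s,j)$ the letter $s$. This produces a word $Q$ of type $A_r$ with $\Delta(Q)=\Delta_{n,k}$ \cite{PP,Stu,CLS}. We call $\theta=\pi j/n\in[0,\pi)$ the \textbf{time} of the position $(s,j)$.

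Given a fan realization, let $V$ be the space of real functions $f$ on the positions with $\sum_x f(x)u_x=0$. Its dimension is $N=r(r+1)/2$.

\begin{lemma}\label{lem:twosides}
If $f\in V$ and both subwords $\{f\ge0\}$ and $\{f\le0\}$ are full, then $f=0$.
\end{lemma}

\begin{proof}
The sets $\{f<0\}$ and $\{f>0\}$ are disjoint faces. The relation $f$ gives a point in the relative interiors of both of their cones. So both faces are empty.
\end{proof}

A \textbf{walk} is a word $s_1\cdots s_r$ with $|s_{i+1}-s_i|=1$ for all $i$ and $s_1+s_r=r+1$. The next lemma is the usual last passage description of sorting.

\begin{lemma}\label{lem:walks}
A word of type $A_r$ that contains every walk as a subword is full.
\end{lemma}

\begin{proof}
For $1\le b\le r$, apply the word to the string $1^b0^{r+1-b}$, letting the letter $s$ exchange positions $s$ and $s+1$ whenever they read $10$. The word is full exactly when each of these strings ends up reversed.

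The exchanges correspond to the boxes of a $b\times(r+1-b)$ rectangle. Each box is performed at the first occurrence of its letter after the boxes preceding it. By induction, a box is performed once the word contains, as a subword, the letters along each lattice path leading to that box. The paths to the last box spell the walks that start at $b$.
\end{proof}

\subsection{Third main theorem: no invariant fans}
Suppose the realization is rotation-invariant. Then $V$ is invariant, so $V\otimes\mathbb C$ is a direct sum of spaces $V_\nu$, for $-n/2<\nu\le n/2$. The elements of $V_\nu$ are functions
\[
(s,j)\longmapsto z_se^{i\nu\theta},\qquad\text{where } z_{r+1-s}=(-1)^\nu z_s .
\]
We identify such a function with the vector $z$. For $c\equiv r\pmod 2$, the $c$ \textbf{middle} letters are those $s$ with $|2s-r-1|<c$.

\begin{lemma}\label{lem:modes}
Let $k$ be large in terms of $r$, and let $0\ne z\in V_\nu$. Then $|\nu|\le r$. If $z$ vanishes on the $c$ middle letters, where $0\le c<r$ and $c\equiv r\pmod2$, then $|\nu|<r-c$.
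\end{lemma}

\begin{proof}
We may assume $\nu\neq0$. After scaling $z$, the function $f=\operatorname{Re}(z_se^{i\nu\theta})$ is a nonzero element of $V$. Supposing that one of the bounds fails, we embed every walk in $\{f\ge0\}$. The same argument applies to $-f$, which contradicts Lemmas~\ref{lem:twosides} and~\ref{lem:walks}.

The positions with a given letter are spaced $2\pi/n\le\pi/|\nu|$ apart in time. So, starting at any time, we reach a position with a prescribed letter $s$ and $f\ge0$ after a wait of at most $\pi/|\nu|+O(1/n)$. If $z_s=0$, the wait is only $O(1/n)$. Hence a walk fits into $[0,\pi)$, for large $n$, whenever it needs fewer than $|\nu|$ long waits and $|\nu|$ is bounded in terms of $r$. It also fits whenever $|\nu|\ge2r$. Since a walk has $r$ letters, this proves $|\nu|\le r$.

Now suppose $z$ vanishes on the $c$ middle letters and $|\nu|\ge r-c$. Consider a walk that contains a non-middle letter.

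If the walk leaves the middle on only one side, then it starts and ends in the middle. It has at least $c+1$ middle letters, so it needs at most $r-c-1$ long waits.

Otherwise the walk has a factor that runs from a non-middle letter $s$, through all the middle letters, to $r+1-s$. It then needs at most $r-c$ long waits. If $\nu$ is odd, this suffices, because $r-c$ is even and so $|\nu|>r-c$. If $\nu$ is even, then $z_s=z_{r+1-s}$. One long wait therefore serves the whole factor, leaving at most $r-c-1$ long waits in all.
\end{proof}

\begin{theorem}\label{thm:symmetry}
Fix $r\ge4$. For all sufficiently large $k$, the complex $\Delta_{2k+r+1,k}$ has no rotation-invariant fan realization.
\end{theorem}

\begin{proof}
Suppose there is one. For $|\nu|\le r$, let $c(\nu)$ be whichever of $r-|\nu|$ and $r-|\nu|+1$ is congruent to $r$ modulo $2$. By Lemma~\ref{lem:modes}, restriction to the $c(\nu)$ middle letters is injective on $V_\nu$. Because $z_{r+1-s}=(-1)^\nu z_s$, this gives
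\[
\dim V_\nu\le\left\lceil\frac{r-|\nu|}{2}\right\rceil .
\]
These bounds add up to $r(r+1)/2=\dim V$. So all of them are attained, and each restriction map is a bijection onto the vectors on the middle letters that have the required symmetry.

It follows that the vectors in $V_\nu$ vanishing on the letters $3,\dots,r-2$ form spaces of dimensions $2,2,1,1$ for $|\nu|=0,1,2,3$. Thus the space $M$ of all $f\in V$ vanishing on these letters has dimension $10$.

\smallskip
\emph{Case $r\ge5$.} We use the three-armed configuration familiar from the study of $k$-sets \cite{LVWW}. For six points it is the Morgan--Scott configuration that appears in \cite{CRS}.

Take three rays from the origin at angles of $120^\circ$. Put one point at distance $1$ and one point very far out on each ray, put $r-5$ more points near the origin, and perturb into general position. Exactly nine lines through two of the points have at most one point strictly on one side. Three of them join two far points, and six join a far point to the point at distance $1$ on another ray.

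Projecting onto a rotating line gives a reduced word for $w_0$, in which each letter $s$ comes from a line with $s-1$ points on one side \cite{GP}. So this word has nine letters in $\{1,2,r-1,r\}$. For large $k$ it is a subword of $Q$. Since $\dim M=10$, some nonzero $f\in M$ vanishes on all of its positions. This contradicts Lemma~\ref{lem:twosides}.

\smallskip
\emph{Case $r=4$.} Regard $f\in V$ as four trigonometric polynomials $f_s(\theta)$, with $f_{5-s}(\theta)=f_s(\theta+\pi)$. By the description above, $f_2$ is an arbitrary trigonometric polynomial of degree at most $3$, and
\[
f_1=Tf_2+g .
\]
Here $g$ is an arbitrary trigonometric polynomial of degree at most $1$. The operator $T$ kills the harmonics of degree at most $1$, and it multiplies $e^{2i\theta}$ and $e^{3i\theta}$ by complex numbers $\alpha$ and $\beta$.

We have $T\ne0$. Otherwise $V$ would have rank $3$ on the positions with letters $1$ and $4$. But restriction of $V$ to any reduced subword for $w_0$ is bijective, and some such subword has more than three of these letters.

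Suppose invariant fans exist for infinitely many $k$. Rescale the rays with letters $1$ and $4$ so that $|\alpha|^2+|\beta|^2=1$. Pass to a subsequence along which $(\alpha,\beta)$ converges, and let $V_\infty$ be the limiting space.

We claim there are times $0<t<\tau_4<\tau_3<\tau_2<\tau_1<t'<\pi$ for which the ten evaluations
\[
f_1(t),\ f_2(t),\ f_3(t),\qquad f_s(\tau_s)\ \ (1\le s\le4),\qquad f_2(t'),\ f_3(t'),\ f_4(t')
\]
are linearly independent on $V_\infty$. Choose all the times except $\tau_4$ arbitrarily. If the six evaluations of $f_2$ and $f_3$ vanish, then $f_2$ is a multiple of
\[
P(\theta)=\sin(\theta-t)\sin(\theta-t')\,q(\theta),
\]
where $q$ has degree one and vanishes at $\tau_2$ and $\tau_3+\pi$. These two zeros are not antipodal, so $q$ has a nonzero constant term. Hence both the second and third harmonics of $P$ are nonzero, and $TP\ne0$. There is a unique $g$ for which $TP+g$ vanishes at $t$, $\tau_1$, and $t'+\pi$. The polynomial $TP+g$ is nonzero, so we may choose $\tau_4$ such that it does not vanish at $\tau_4+\pi$. If all ten evaluations vanish, we therefore get $f_2=0$, and then $g=0$. This proves the claim.

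For large $k$ in the subsequence, choose a position with letter $s$ at a time tending to $\tau_s$, for each $s$. By the claim, there is $f\in V$ that vanishes at these four positions and satisfies
\[
f_1(t)=f_2(t)=f_3(t)=1,\qquad f_2(t')=f_3(t')=f_4(t')=-1 .
\]
These functions converge as $k\to\infty$. So $f_1,f_2,f_3$ are positive on a fixed interval around $t$, and $f_2,f_3,f_4$ are negative on a fixed interval around $t'$. For large $k$, the subword $\{f\ge0\}$ contains $121321\,4321$, and $\{f\le0\}$ contains $4321\,232432$. Both are reduced words for $w_0$, which contradicts Lemma~\ref{lem:twosides}.
\end{proof}

\section{Applications to multitriangulations and flagged tableaux}\label{sec:applications}

We now translate the main theorems into the languages of polygons and tableaux.

\subsection{Multitriangulations}
The complex $\Delta_{2k+5,k}$ is a subword complex of type $A_4$. The centrally symmetric $k$-triangulations of a $(2k+6)$-gon are the facets of a subword complex of type $B_3$ \cite{CLS}. Theorems~\ref{thm:fans} and~\ref{thm:symmetry} therefore give the following.

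\begin{corollary}\label{cor:multi}
For every $k$, the multiassociahedron $\Delta_{2k+5,k}$ and the complex of centrally symmetric $k$-triangulations of a $(2k+6)$-gon have fan realizations. For large $k$, no fan realization of $\Delta_{2k+5,k}$ is rotation-invariant.
\end{corollary}

Crespo Ruiz and Santos \cite{CRS} obtain fans for $\Delta_{2k+5,k}$ with $k\le4$ from equally spaced points on a circle. The corollary shows that the fans persist for all $k$, although no construction that respects rotation can continue to produce them.

\subsection{Flagged tableaux}
Let $\mathrm{FT}(r,k)$ be the set of semistandard tableaux of shape $(r,r-1,\dots,1)$ whose entries in row $i$ are at most $k+i$. Serrano and Stump \cite[Theorem 4.7]{SS} give a bijection from $\mathrm{FT}(r,k)$ to the facets of $\Delta_{2k+r+1,k}$ under which promotion corresponds to rotation. By \cite[Section 4.2]{BSV}, the same action is rowmotion on a set of bounded plane partitions.

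\begin{corollary}
For $r\le4$ and every $k$, the tableaux in $\mathrm{FT}(r,k)$ index the maximal cones of a fan realization of $\Delta_{2k+r+1,k}$. For fixed $r\ge4$ and large $k$, no fan realization admits a linear map that permutes its maximal cones as promotion does.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:fans}. For the second, let $\gamma$ be such a map, and put $n=2k+r+1$. Each ray is an intersection of maximal cones, so $\gamma$ permutes the rays as a rotation of the polygon by one step does.

Then $\gamma^n$ fixes every ray, so it is diagonalizable with positive eigenvalues. Its positive $n$th root $\delta$ commutes with $\gamma$ and fixes every ray. Hence $\gamma\delta^{-1}$ has finite order and preserves some inner product. The unit vectors on the rays form a rotation-invariant realization, contradicting Theorem~\ref{thm:symmetry}.
\end{proof}

It would be interesting to know which other finite Coxeter groups have admissible list systems. In each type this is a finite question, and the first unknown case for multiassociahedra is $A_5$.

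\end{document}
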